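\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}

\begin{center}{\Large\bf On the fate of inhomogeneous universes\\ in two-dimensional $f(R)$ gravity}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}. Particular homogeneous accelerating solutions of $f(R)$ gravity in two dimensions have been known for some time. We determine the future of closed expanding universes in a wide class of these theories, without assuming homogeneity or small data. Global solutions are shown to exist for any mixture of radiation, collisionless particles and expanding dust. For any matter with $0\le p\le\rho$, a global solution approaches a vacuum solution at an explicit rate. When $f=R+\alpha R^n$ the outcome is power-law inflation for $n<0$ and a Big Rip for $n>1$. The matter and radiation dominated solutions found by Ahmed are unstable, and the former shows that our condition on the initial data is sharp.

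\section{Introduction}

Nonlinear functions of the curvature were introduced into the gravitational action as generalizations of Einstein's theory and as quantum corrections to it. Since Starobinsky's model they have been a standard source of accelerated expansion [1], [2]. In two dimensions the Einstein--Hilbert term is topological, and replacing $R$ by $f(R)$ is one of the simplest ways to give the metric dynamics. The resulting theory is a form of dilaton gravity [3], [4]. Its vacuum solutions were classified by Schmidt [5], and it has been revisited in connection with Jackiw--Teitelboim gravity [6].

Much less is known when matter is present. Cadoni and Mignemi solved the homogeneous fluid cosmologies of the Jackiw--Teitelboim model [7]. Ahmed [8] took $f=R+\alpha R^n$ with a Friedmann--Robertson--Walker (FRW) metric and found the scale factors
\begin{equation}\label{ahmed}
a_{\rm dust}=\bar C\,t^{1-2n}+\bar K\,t^{2n},\qquad a_{\rm rad}\propto t^{n},\qquad a_{\rm vac}\propto|t|^{1-2n},
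\end{equation}
from which he concluded that these universes accelerate. The solutions come from setting an integration constant to zero or from a power-law ansatz. They do not tell us what a typical universe does, even a homogeneous one, and we know of no later work that settles the question.

Here we answer it for closed expanding universes with arbitrarily large inhomogeneities, and for a general class of functions $f$. In the model of [8] the last of the solutions \eqref{ahmed} turns out to be the attractor, while the first two are unstable.

Statements of this kind are called cosmic no-hair theorems. In four dimensions with a positive cosmological constant, Wald proved one for homogeneous models [9]. Inhomogeneous models with two-dimensional symmetry orbits were treated for collisionless matter in [10], [11], and under energy conditions in [12]. From Tchapnda and Rendall [10], and from [13] on which they build, we borrow areal time and the use of an energy integral to bound the spatial variation of the lapse. Our continuation argument, based on the volume of the past of a point, follows an idea of Dafermos and Rendall [14]. These works do not contain the present problem. Here the potential is a general function, the expansion may end in finite time, and matter may couple with the opposite sign, as it does in the first two solutions \eqref{ahmed}.

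In sect.~2 we write the field equations and specify the initial data. Global solutions are obtained in sect.~3, and their late-time behaviour is derived in sect.~4. In sect.~5 we apply the results to $f=R+\alpha R^n$ and examine the solutions \eqref{ahmed}. Sect.~6 contains our conclusions. We deal only with the classical theory.

\section{Field equations}

We use the conventions of [8], in which the signature is $(-,+)$ and an FRW metric has $R=-2\ddot a/a$. All fields are smooth. With $\kappa>0$ the gravitational constant, the field equations are
\begin{equation}\label{fe}
\tfrac12 g_{\mu\nu}(Rf'-f)-g_{\mu\nu}\Box f'+\nabla_\mu\nabla_\nu f'=-\kappa T_{\mu\nu}.
\end{equation}
We work on an interval of negative $R$ on which neither $f''$ nor $f-Rf'$ vanishes, and define
\begin{equation}
\epsilon={\rm sign}(f-Rf'),\quad k=\epsilon\kappa,\quad \phi=\epsilon f'+{\rm const},\quad W(\phi)=\tfrac12|f-Rf'|.
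\end{equation}
Then $W>0$, and eq.\eqref{fe} becomes
\begin{equation}\label{hess}
\nabla_\mu\nabla_\nu\phi=-Wg_{\mu\nu}-k\,(T_{\mu\nu}-g_{\mu\nu}T^\lambda{}_\lambda),\qquad -\tfrac12R=W'(\phi)>0 .
\end{equation}
Let $U$ be a primitive of $W$. We assume throughout that $\phi$ ranges over an interval $(\phi_-,\infty)$, where $\phi_-\ge-\infty$, and that
\begin{equation}\label{hyp}
\int^\infty\frac{d\phi}{U(\phi)}<\infty .
\end{equation}
Since $W$ is increasing, this implies $W\to\infty$. We also write $U_*(\phi)=\int_{\phi_-}^\phi W$, which may be infinite.

In an orthonormal frame put $\rho=T^{00}$, $j=T^{01}$ and $p=T^{11}$. The matter is conserved and satisfies
\begin{equation}\label{ec}
0\le p\le\rho\quad\hbox{in every frame}.
\end{equation}
Taking large boosts gives $2|j|\le\rho+p$, so $|j|\le\rho$. Condition \eqref{ec} holds for perfect fluids with $p=\gamma\rho$ in the rest frame and $0\le\gamma\le1$, for collisionless particles, and for sums of these. By eq.\eqref{hess}, along a timelike geodesic and along a null geodesic with tangent $l$ we have respectively
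\begin{equation}\label{geo}
\ddot\phi=W-kp,\qquad \ddot\phi=-kT_{\mu\nu}l^\mu l^\nu ,
\end{equation}
where $p$ is measured in the frame of the geodesic.

Initial data are given on a closed spacelike curve $\Sigma$, with arc length $s$, future unit normal $\nu$ and extrinsic curvature $H$. In an FRW universe $H$ is the Hubble parameter. The total expansion of the curve is $Q(\Sigma)=\oint H\,ds$. By the Gauss--Bonnet formula, $Q$ increases between two such curves by the integral of $W'$ over the region they bound. We call the data \emph{expanding} if, on $\Sigma$,
\begin{align}
&\partial_\nu\phi>|\partial_s\phi| &&\hbox{when }\epsilon=+1,\label{plus}\\
&\partial_\nu\phi>-\sqrt{2U_*(\phi)}\quad\hbox{and}\quad Q(\Sigma)\ge0 &&\hbox{when }\epsilon=-1.\label{minus}
\end{align}
There is no smallness condition. In the second case $\nabla\phi$ need not be timelike, and parts of $\Sigma$ may be contracting.

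Let $D$ be the maximal future globally hyperbolic development of the data, including $\Sigma$, and let $D_\Phi$ be the part of it where $\phi\le\Phi$. We call the solution \emph{global} if every $D_\Phi$ is compact. This means that no shock, caustic or Cauchy horizon interrupts the evolution before $\phi$ becomes infinite.

\section{Global solutions of the field equations}

We write $ds^2=e^{2\sigma}(-d\eta^2+dy^2)$, where $y$ has period $2\pi$ and $\Sigma$ is at $\eta=0$. Then $D$ is an open subset of the half cylinder $\eta\ge0$ that contains the past of each of its points. Eqs.\eqref{hess} give
\begin{equation}\label{wave}
\sigma_{\eta\eta}-\sigma_{yy}=e^{2\sigma}W'(\phi),\qquad
\phi_{\eta\eta}-\phi_{yy}=e^{2\sigma}\,[\,2W+k(\rho-p)\,].
\end{equation}
The two remaining equations are constraints. If eqs.\eqref{wave} hold and $T_{\mu\nu}$ is conserved, the difference between the two sides of eq.\eqref{fe} is traceless and conserved. In the coordinates $u=\eta-y$, $v=\eta+y$, its $uu$ and $vv$ components are then constant along null lines. The constraints therefore hold everywhere if they hold on $\Sigma$.

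Take expanding data and fix $\Phi>\max_\Sigma\phi$. We first establish four facts that hold for any matter obeying \eqref{ec}.
\begin{enumerate}
\item[(a)] There is a constant $\phi_m>\phi_-$ such that $\phi\ge\phi_m$ on $D$.
\item[(b)] $D_\Phi$ contains the past of each of its points.
\item[(c)] For $q\in D_\Phi$, both $\eta(q)$ and the volume of the past triangle $\Delta(q)$, taken on the universal cover, are uniformly bounded.
\item[(d)] Wherever $\phi>\max_\Sigma\phi$, the gradient of $\phi$ is timelike and $\phi$ increases to the future.
\end{enumerate}

Let $\epsilon=+1$. Then $\phi_u$ and $\phi_v$ are positive on $\Sigma$, and $\phi_{uv}>0$ by eq.\eqref{wave}. They remain positive, which gives (a), (b) and (d). D'Alembert's formula gives
\[
\phi(q)\ge\min_\Sigma\phi+\eta(q)\min_\Sigma\phi_\eta+W(\min_\Sigma\phi)\,{\rm Vol}\,\Delta(q),
\]
and (c) follows.

Now let $\epsilon=-1$. By eq.\eqref{geo}, $\phi$ is convex along every causal geodesic. Any two causally related points lie on such a geodesic, and it can be extended back to $\Sigma$. This gives (b). At a point where $\phi>\max_\Sigma\phi$, convexity shows that $\phi$ increases along both null directions, which gives (d).

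Every point of $D$ is joined to $\Sigma$ by a longest geodesic, which is normal to $\Sigma$ [15]. By \eqref{minus} and compactness, we can choose $\phi_m$ with $\phi_-<\phi_m<\min_\Sigma\phi$ such that
\[
\partial_\nu\phi\ge-\Big(2\int_{\phi_m}^\phi W\Big)^{1/2}\quad\hbox{on }\Sigma .
\]
Along a normal geodesic $\ddot\phi\ge W$. While $\dot\phi<0$, the quantity $\frac12\dot\phi^2-\int_{\phi_m}^\phi W$ therefore cannot increase, and it stays non-positive. Afterwards $\phi$ grows. This proves (a).

It follows that $\ddot\phi\ge W(\phi_m)>0$, so a normal geodesic spends a bounded proper time in $D_\Phi$. The separation $a$ of neighbouring normal geodesics obeys $\ddot a=W'(\phi)a$, whose coefficient is bounded on $D_\Phi$. Hence $a$ is bounded and $D_\Phi$ has finite volume.

If $D_\Phi$ contains a point with $\eta=\eta_1>\pi$, then by (b) it contains the slab $0\le\eta\le\eta_1-\pi$. There the spatial average $\bar\sigma(\eta)$ is convex by eq.\eqref{wave}, and $2\pi\bar\sigma'(0)=Q(\Sigma)\ge0$. By Jensen's inequality the slab has volume at least $2\pi e^{2\bar\sigma(0)}(\eta_1-\pi)$. So $\eta_1$ is bounded, the triangles wrap around the cylinder a bounded number of times, and (c) follows.

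We now specify the matter. It is any finite non-interacting mixture of the following components.
\begin{itemize}
\item Radiation, for which $T_{uv}=0$, while $T_{uu}(u)\ge0$ and $T_{vv}(v)\ge0$ are fixed by the data.
\item Collisionless particles of mass $m>0$, whose distribution function is constant along the geodesic flow and initially has compact support in momentum.
\item Dust whose velocity field has non-negative divergence on $\Sigma$.
\end{itemize}
For dust, the separation $a$ of neighbouring world lines obeys $\ddot a=W'a$ with $\dot a\ge0$ initially. Hence $a$ never decreases. No caustic forms, and the proper density, which is proportional to $1/a$, does not grow.

On $D_\Phi$ the function $W'(\phi)$ is bounded. By (c) and d'Alembert's formula, $\sigma$ is bounded. Integrating the first of eqs.\eqref{wave} along null lines then bounds the first derivatives of $\sigma$. The canonical momentum of a particle obeys $|dp_y/d\eta|\le me^\sigma|\sigma_y|$, so all momenta are bounded, and so is $T_{\mu\nu}$.

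Higher derivatives follow by induction. Suppose that $\phi$ and $T_{\mu\nu}$ are bounded in $C^r$ on $D_\Phi$. Integration along null lines gains one derivative, so eqs.\eqref{wave} bound $\phi$ in $C^{r+1}$ and then $\sigma$ in $C^{r+2}$. The geodesic flow, the distribution functions and the dust separation $a$ are then bounded in $C^{r+1}$. The Jacobian of the dust flow is bounded below because $a$ is. Hence $T_{\mu\nu}$ is bounded in $C^{r+1}$. The same count of derivatives gives local existence and uniqueness by the usual iteration, for a time that depends only on such bounds.

Suppose that $D_\Phi$ is not compact. Its closure in the cylinder is compact by (c), so it contains a point $q\notin D$ with least $\eta$. The triangle $\Delta(q)$, apart from its tip, lies in $D_\Phi$. Take a horizontal section of the triangle just below $q$, and lengthen it slightly within $D$. The data on it obey bounds independent of its distance from $q$. Local existence then extends the solution to a neighbourhood of $q$, contradicting maximality. We have proved the following.

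\begin{result}
For any mixture of the three components above, all expanding initial data give a global solution.
\end{result}

The argument also covers expanding FRW data with any $0\le\gamma\le1$. In that case $\dot a\ge0$ initially, by \eqref{minus} or by the constraint $H\dot\phi=W+k\rho$. Since $\ddot a>0$, the density $\rho\propto a^{-1-\gamma}$ stays bounded.

\section{Properties of the solutions}

Consider a global solution with expanding data and any matter obeying \eqref{ec}. Fix $\phi_0>\max_\Sigma\phi$. Every inextendible causal curve leaves each compact set $D_\Phi$. By (d), the level sets with $\phi\ge\phi_0$ are therefore closed spacelike Cauchy curves. We use $\phi$ as time and label the orthogonal trajectories by a periodic coordinate $x$:
\begin{equation}\label{areal}
ds^2=-\frac{d\phi^2}{X}+B^2X\,dx^2,\qquad X=-\nabla^\mu\phi\nabla_\mu\phi>0 .
\end{equation}
From now on $\rho$, $j$ and $p$ refer to the frame $e_0=\sqrt X\partial_\phi$, $e_1=(B\sqrt X)^{-1}\partial_x$. The components of eq.\eqref{hess} give $H=(W+k\rho)/\sqrt X$ and
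\begin{equation}\label{comp}
X_\phi=2W-2kp,\qquad(\ln X)_x=2kjB,\qquad(\ln B)_\phi=k\,\frac{\rho+p}{X}.
\end{equation}
The connection form, defined by $\nabla e_0=\chi\otimes e_1$, is
\begin{equation}\label{conn}
\chi=WB\,dx+k\omega,\qquad\omega=\rho B\,dx-\frac jX\,d\phi .
\end{equation}
Conservation of energy, combined with eqs.\eqref{comp}, reads
\begin{equation}\label{cons}
(\rho B)_\phi+\Big(\frac jX\Big)_x=-W\,\frac{(\rho+p)B}{X}\le0 .
\end{equation}
In vacuum $X=2U$ for some primitive $U$, and $B$ is independent of $\phi$. This is the accelerating FRW solution
\begin{equation}\label{vac}
\dot\phi=\sqrt{2U},\qquad a\propto\sqrt{2U},\qquad H=W/\sqrt{2U}.
\end{equation}
We shall show that the general solution approaches it.

On each level curve define
\[
Y=\oint B\,dx,\quad Z=\oint XB\,dx,\quad I=\oint\rho B\,dx,\quad S=\oint\frac{(\rho+p)B}{X}\,dx .
\]
A subscript $0$ denotes the value at $\phi_0$. Eqs.\eqref{comp}--\eqref{cons} give
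\begin{equation}\label{odes}
Y'=kS,\qquad I'=-WS,\qquad Z'=2WY+kP,\qquad Q=WY+kI,
\end{equation}
where $P=\oint(\rho-p)B\,dx$ lies between $0$ and $I$. We have $Q>0$ on all these curves. This is evident for $\epsilon=+1$, and for $\epsilon=-1$ it follows from \eqref{minus} and the Gauss--Bonnet formula.

The function $I$ is non-increasing and $W$ is increasing. Since $Y'=-kI'/W$, we obtain
\begin{equation}\label{Y}
|Y(\phi_2)-Y(\phi_1)|\le\kappa\,\frac{I(\phi_1)}{W(\phi_1)}\qquad(\phi_2\ge\phi_1).
\end{equation}
Thus $Y$ stays between the positive numbers $Y_0$ and $Y_0+kI_0/W_0=Q_0/W_0$, and it tends monotonically to a limit $Y_\infty>0$. The second of eqs.\eqref{comp} shows that the total variation of $\ln X$ around a level curve is at most $2\kappa I$. Hence
\begin{equation}\label{osc}
\max_xX\le e^{\kappa I}\min_xX .
\end{equation}

Fix the primitive $U$ by $U(\phi_0)=Z_0/(2Y_0)$. We write $C$ for positive constants, and $F\asymp G$ when $F/G$ is bounded above and below by such constants. For $\epsilon=+1$ we have $2WY\le Z'\le2WY+\kappa I_0$. For $\epsilon=-1$, the inequality $Q>0$ gives $WY\le Z'\le2WY$. In both cases $Z'\asymp W$, so $Z\asymp U$. Since $Z/Y$ is an average of $X$, eq.\eqref{osc} gives $X\asymp U$.

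Next, eq.\eqref{odes} implies
\begin{equation}\label{Idec}
I'\le-\frac{U'}{\max_xX}\,I ,
\end{equation}
so $I\le CU^{-\delta}$ for some $0<\delta\le\frac12$. It also implies
\[
|(Z-2UY)'|=\kappa\,|P-2US|\le CI .
\]
Integrating with $d\phi\le dU/W_0$, we get $|Z-2UY|\le CU^{1-\delta}$. Together with eq.\eqref{osc} this gives $|X/2U-1|\le CU^{-\delta}$. Eq.\eqref{Idec} now becomes
\[
I'\le-\frac{U'}{2U}\,(1-CU^{-\delta})\,I ,
\]
which yields $I\le CU^{-1/2}$. Repeating the last step with $\delta=\frac12$, we arrive at
\begin{equation}\label{main}
I\le CU^{-1/2},\qquad\max_x\Big|\frac{X}{2U}-1\Big|\le CU^{-1/2}.
\end{equation}
These bounds hold on any interval of $\phi$ on which the foliation exists. The constants depend only on $f$, $\phi_0$, and bounds for $Y_0^{\pm1}$, $Z_0^{\pm1}$, $I_0$ and $Q_0^{-1}$.

At fixed $x$, $B$ is monotone in $\phi$. By eq.\eqref{Y} it converges in $L^1$ to a function $B_\infty$, with $\oint|B-B_\infty|\,dx\le\kappa I/W$. For the length $L$ of a level curve and for its Hubble parameter, eq.\eqref{main} then gives
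\begin{equation}\label{LH}
L=Y_\infty\sqrt{2U}\,\big[1+O(U^{-1/2})\big],\qquad
\frac1L\oint\Big|\frac{H\sqrt{2U}}{W}-1\Big|\,ds=O(U^{-1/2}).
\end{equation}

We turn to the geodesics. So far we have no pointwise bound on the matter, so we first estimate the integral of $\omega$ along a causal curve. Along a null line $B|dx|=d\phi/X$. Because $B$ is monotone in $\phi$, each circuit of the universe contributes at least $\inf Y>0$ to $\int d\phi/X$. This integral is bounded by \eqref{hyp}, so the number of circuits is bounded.

Let $\Gamma$ be a causal curve from a point $q$ on the level $\phi_1$ to any later point. On the universal cover, draw the two null lines back from its end point. They meet the level $\phi_1$ at $q_L$ on the left and $q_R$ on the right. Traversed towards the future, the left line has $\omega=(\rho-j)d\phi/X\ge0$, and the right line has $\omega=-(\rho+j)d\phi/X\le0$. By eq.\eqref{cons}, the integral of $\omega$ around a counterclockwise loop in the $(x,\phi)$ plane is non-negative. Applying this to the two parts into which $\Gamma$ cuts the triangle gives
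\[
-\int_{q_L}^{q}\rho B\,dx\le\int_\Gamma\omega\le\int_q^{q_R}\rho B\,dx .
\]
The base of the triangle covers a bounded number of periods. Hence, for every causal curve,
\begin{equation}\label{flux}
\Big|\int_\Gamma\omega\Big|\le C\,I(\phi_1).
\end{equation}

A null geodesic has tangent $E(e_0\pm e_1)$, with
\[
d\ln E=\mp\chi=-\frac WX\,d\phi\mp k\omega .
\]
Eqs.\eqref{main} and \eqref{flux} give $E\asymp E_0U^{-1/2}$. The derivative of $\phi$ with respect to the affine parameter is $E\sqrt X$, which is therefore bounded. Since $\phi\to\infty$ along the geodesic, it is future complete.

A timelike geodesic has tangent $\cosh\theta\,e_0+\sinh\theta\,e_1$, with
\[
d\theta=-\chi=-\frac WX\tanh\theta\,d\phi-k\omega .
\]
On an interval $(\phi_1,\phi_2)$ where $\theta$ does not vanish, it follows that
\begin{equation}\label{theta}
|\theta(\phi_2)|\le|\theta(\phi_1)|+CI(\phi_1)-\int_{\phi_1}^{\phi_2}\frac WX\tanh|\theta|\,d\phi .
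\end{equation}
Starting from the last zero of $\theta$ if there is one, we find $|\theta(\phi_2)|\le|\theta(\phi_1)|+CI(\phi_1)$ for all $\phi_1\le\phi_2$. Since $\int^\infty(W/X)\,d\phi$ diverges, eq.\eqref{theta} also forces $\liminf|\theta|=0$. As $I\to0$, these two facts give $\theta\to0$. In terms of the proper time $\tau$,
\begin{equation}\label{tau}
\frac{d\phi}{d\tau}=\sqrt X\cosh\theta=\sqrt{2U}\,[1+o(1)].
\end{equation}

For the matter of Result 1 we can say more. The rapidities of all massive particles are uniformly bounded, and so are the distribution functions and the proper density of the dust. The energy density of radiation scales as $E^2$ along each ray. Hence $\rho$ is bounded. By eqs.\eqref{comp} and \eqref{hyp}, $\ln B$ then converges uniformly. Since $W\to\infty$, we also have $\rho/W\to0$ uniformly. We collect these conclusions.

\begin{result}
Every global solution with expanding data and $0\le p\le\rho$ approaches the vacuum solution \eqref{vac} in the sense of eqs.\eqref{main} and \eqref{LH}. All null geodesics are future complete. Every freely falling observer comes to rest relative to the curves of constant $\phi$. The timelike geodesics are all future complete if $\int^\infty d\phi/\sqrt U$ diverges, and all incomplete if it converges. For the matter of Result 1, $B$ converges uniformly to a positive function and $H\sqrt{2U}/W\to1$ uniformly.
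\end{result}

The decay rate of $I$ is attained by FRW dust. The conclusion implies $Q\to\infty$, so it is necessary that $Q\ge0$ on some closed curve.

It remains to consider inhomogeneous fluids with $0<\gamma<1$, which can form shocks. We show that they do not do so near an expanding FRW solution. Let $\rho_f$ be the proper density, $\vartheta$ the rapidity of the fluid, and $c=\sqrt\gamma$. Sound rays have velocities $w_\pm=\tanh(\vartheta\pm{\rm artanh}\,c)$. The Euler equations state that the Riemann invariants $\vartheta\pm c\ln\rho_f/(1+\gamma)$ [16] change by $-\chi$ along these rays. Put
\[
r_\pm=\vartheta\pm c\Big(\frac{\ln\rho_f}{1+\gamma}+\frac12\ln U\Big),\qquad
\mathcal D_\pm=\partial_\phi+\frac{w_\pm}{BX}\,\partial_x .
\]
Then $\vartheta=\frac12(r_++r_-)$ and
\begin{equation}\label{riem}
\mathcal D_\pm r_\pm=-\frac WX(w_\pm\mp c)\pm cW\Big(\frac1{2U}-\frac1X\Big)-k\,\frac{\rho w_\pm-j}{X}.
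\end{equation}
Let $N_0(\phi)$ be the maximum of $|r_\pm|$ and $|\ln B|$ on a level curve, and let $N_1(\phi)$ be the corresponding maximum for the $x$ derivatives of $r_\pm$ and $\ln B$. The FRW solution is global and has $\rho_f\propto(B\sqrt X)^{-1-\gamma}$. By Result 2 it has $N_0\le A$ for some constant $A$, and of course $N_1=0$.

Consider a nearby solution, for which the constants in eq.\eqref{main} can be chosen uniformly. As long as $N_0\le A+2$ and $N_1\le2$, the quantities $\rho$, $p$, $j$, their $x$ derivatives and $(\ln X)_x$ are all $O(U^{-1/2})$. With $h=U^{-1}+WU^{-3/2}$, eqs.\eqref{comp}, \eqref{main} and \eqref{riem} give
\begin{align*}
\mathcal D_\pm r_\pm&=-\frac WX(w_\pm\mp c)+O(h), & \partial_\phi\ln B&=O(h),\\
\mathcal D_\pm\partial_xr_\pm&=-\frac WX(1-w_\pm^2)\,\partial_x\vartheta+O(h), & \partial_\phi\partial_x\ln B&=O(h).
\end{align*}
Now $w_\pm\mp c$ has the sign of $\vartheta$. When $\vartheta\ne0$, this is the sign of whichever of $r_+$, $r_-$ is larger in modulus. The same relation holds between $\partial_x\vartheta$ and $\partial_xr_\pm$. The terms proportional to $W/X$ therefore cannot increase the maxima, and after any time $\phi_1$ both $N_0$ and $N_1$ grow by at most $C\int_{\phi_1}^\infty h\,d\phi$.

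The function $h$ is integrable, so we can choose $\phi_1$ to make this growth less than $1$. By continuous dependence on the data, all sufficiently close solutions reach $\phi_1$ with $N_0\le A+1$ and $N_1\le1$. The assumed bounds then persist. The variables $r_\pm$, $X$, $B$ satisfy a diagonal quasilinear hyperbolic system, whose smooth solutions continue as long as they stay in a compact set of admissible values with bounded first derivatives [17]. Hence the solution is global. Since $\rho$ is bounded, the uniform limits follow as before.

\begin{result}
For $0<\gamma<1$, all data sufficiently close in $C^\infty$ to expanding FRW data give global solutions, and all the conclusions of Result 2 hold for them, including the uniform limits.
\end{result}

\section{Inflation}

We now take
\begin{equation}\label{power}
f=R+\beta(-R)^n,\qquad R<0,\qquad\beta\ne0,
\end{equation}
with real $n>1$ or $n<0$. For integer $n$ this is the model of [8], with $\beta=(-1)^n\alpha$. Put $z=-R$ and $\mu=|(1-n)\beta|$. Then $\epsilon={\rm sign}[(1-n)\beta]$ and
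\begin{equation}
\phi=\frac{n\mu}{n-1}\,z^{n-1},\qquad W=\frac\mu2\,z^n,\qquad U_*=\frac{n\mu^2}{2(2n-1)}\,z^{2n-1}.
\end{equation}
So $\phi$ ranges over $(0,\infty)$ and $U_*\propto\phi^{2+1/(n-1)}$. Condition \eqref{hyp} holds in both ranges of $n$, and $\int^\infty d\phi/\sqrt U$ converges exactly when $n>1$. Eq.\eqref{tau} becomes $|dz/d\tau|\sim z^{3/2}/\sqrt{n(2n-1)}$. Integrating it and using eq.\eqref{LH}, we obtain the following.

\begin{result}
In the theory \eqref{power}, in every solution covered by Result 2, each freely falling observer finds
\begin{equation}\label{rip}
R\sim-\frac{4n(2n-1)}{(\tau-\tau_*)^2},\qquad L\sim{\rm const}\,|\tau-\tau_*|^{1-2n},
\end{equation}
where $L$ is the length of the curve of constant $R$ through the observer. For $n<0$ the limit is $\tau\to\infty$, and the universe undergoes power-law inflation. For $n>1$ the limit is $\tau\uparrow\tau_*<\infty$, and the universe ends in a Big Rip.
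\end{result}

Thus the vacuum solution of [8] governs the future, whatever the initial amount and distribution of matter. That null geodesics can be complete at a Big Rip was noted for FRW metrics in [18].

The dust and radiation solutions \eqref{ahmed} behave differently, since they last forever with $R\to0$. They have $n>1$ and $\beta>0$, so $\epsilon=-1$, and we assume these values for the rest of this section. Condition \eqref{minus} then reads
\begin{equation}\label{thr}
\partial_\nu R<\frac{(-R)^{3/2}}{\sqrt{n(2n-1)}},\qquad\oint H\,ds\ge0 .
\end{equation}
The dust solution has $R=-4n(2n-1)/t^2$, and $H>0$ at late times. It gives equality in the first of these conditions, so that inequality cannot be weakened. Increase $\dot\phi$ by an arbitrarily small amount at such a time, keeping $\phi$, $a$ and $\dot a$ fixed, and determine $\rho$ from the constraint $\kappa\rho=W-H\dot\phi$. The density remains positive, and the inequalities \eqref{thr} now hold strictly. They also hold for all nearby inhomogeneous data, as does the condition on the divergence of the dust. By Results 1 and 4, all these data end in a Big Rip.

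For homogeneous radiation, eqs.\eqref{wave} reduce to
\begin{equation}
\sigma''=e^{2\sigma}W'(\phi),\qquad\phi''=2e^{2\sigma}W(\phi),
\end{equation}
where primes on $\sigma$ and $\phi$ denote $d/d\eta$. Both right-hand sides increase with $\sigma$ and with $\phi$. Mark the solution $a\propto t^n$ by a hat. It has $\hat\sigma'>0$ and $\hat\phi'\propto-t^{1-n}$, which tends to zero. Increase $\phi'$ initially by a small $\delta>0$, again adjusting $\rho$. By comparison, as long as both solutions exist,
\[
\phi\ge\hat\phi>0,\qquad\sigma'\ge\hat\sigma'>0,\qquad\phi'\ge\hat\phi'+\delta .
\]
Choose $\eta_1$ with $\hat\phi'(\eta_1)>-\delta$. The perturbed solution cannot break down at or before $\eta_1$ with $\phi'\le0$ throughout. Indeed, $\phi$ would then stay in a compact subset of $(0,\infty)$, the second equation would bound $\int e^{2\sigma}d\eta$, and the first would bound $\sigma'$. So there is a time at which $\phi'>0$ and $\sigma'>0$. At that time \eqref{thr} holds strictly, for this solution and for all nearby ones, and a Big Rip follows.

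Finally, we find all dust universes that last forever. Suppose that the matter is dust of positive density, that $R<0$ everywhere, and that every timelike geodesic is future complete. If $\dot\phi>-\sqrt{2U_*}$ at some point of a timelike geodesic, the argument for (a) shows that $\dot\phi$ eventually becomes positive. From then on $\frac12\dot\phi^2-U_*$ does not decrease, and $\phi$ diverges in finite proper time. This is excluded, so $\dot\phi\le-\sqrt{2U_*}$ for every future unit timelike vector. In other words, $\nabla\phi$ is timelike, $\phi$ decreases and $X\ge2U_*$.

Along a dust world line $\ddot\phi=W$, so $\frac12\dot\phi^2-U_*$ is constant. If this constant were positive, $R$ would reach zero in finite time. It must therefore vanish, and $X\cosh^2\theta=2U_*$, where $\theta$ is the rapidity of the dust. This forces $\theta=0$ and $X=2U_*$. The metric is then $-dt^2+a(t,x)^2dx^2$ with $R=-4n(2n-1)/t^2$. Solving $\ddot a=-\frac12Ra$ gives
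\begin{equation}\label{eternal}
a(t,x)=C_1(x)\,t^{1-2n}+C_2(x)\,t^{2n}.
\end{equation}
The constraint gives $\rho a\propto C_2$ with a positive factor. So $C_2>0$, and it can be made constant by relabelling $x$.

\begin{result}
Let $n>1$ and $\beta>0$. Every neighbourhood of the dust solution or the radiation solution in \eqref{ahmed} contains an open set of initial data that end in the Big Rip \eqref{rip}. Every dust solution with $\rho>0$ and $R<0$ whose timelike geodesics are future complete is the first solution in \eqref{ahmed}, with $\bar C$ replaced by a function of $x$.
\end{result}

\section{Conclusions}

We have determined the future of closed expanding universes in two-dimensional $f(R)$ gravity, for either sign of the coupling and without homogeneity. Matter becomes negligible, the geometry approaches the vacuum solution \eqref{vac}, and a single integral decides whether observers live forever. For $f=R+\alpha R^n$ the acceleration noticed in [8] is therefore a general property of expanding data. For $n>1$, however, it ends in a Big Rip, and the everlasting solutions of [8] are unstable.

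Sects.~3 and 4 use only eqs.\eqref{hess}, \eqref{hyp} and \eqref{ec}. They therefore apply also to dilaton theories that have no $f(R)$ form, such as the de Sitter Jackiw--Teitelboim model with $W\propto\phi$ and positive dilaton. When $U_*$ is infinite and $\epsilon=-1$, as for $f=R-R\ln(-R/2)-2\lambda$ with $\lambda>0$, the only condition left on the initial geometry is $\oint H\,ds\ge0$.

Some questions remain open. For fluids with $0<\gamma<1$ far from FRW, and for dust that is initially contracting somewhere, Result 2 applies only if no shock or caustic forms. We have not constructed weak solutions beyond such events. The range $0<n<1$ falls outside our assumptions, and we have not addressed the quantum theory.

\bigskip\noindent{\bf REFERENCES}
\begin{enumerate}\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item A.A. Starobinsky, {\it Phys. Lett. B} {\bf 91} (1980) 99.
\item A. De Felice and S. Tsujikawa, {\it Living Rev. Relativity} {\bf 13} (2010) 3.
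\item S. Mignemi and H.-J. Schmidt, arXiv:gr-qc/9501024.
\item D. Grumiller, W. Kummer and D.V. Vassilevich, {\it Phys. Rep.} {\bf 369} (2002) 327.
\item H.-J. Schmidt, {\it J. Math. Phys.} {\bf 32} (1991) 1562; arXiv:gr-qc/9905051.
\item S. Nojiri and S.D. Odintsov, {\it EPL} {\bf 130} (2020) 10004; arXiv:2208.10146.
\item M. Cadoni and S. Mignemi, arXiv:gr-qc/0202066.
\item M.A. Ahmed, {\it On $f(R)$ theories in two-dimensional spacetime}, arXiv:1112.2829.
\item R.M. Wald, {\it Phys. Rev. D} {\bf 28} (1983) 2118.
\item S.B. Tchapnda and A.D. Rendall, arXiv:gr-qc/0305059.
\item H. Andr\'easson and H. Ringstr\"om, arXiv:1306.6223.
\item P. Creminelli, O. Hershkovits, L. Senatore and A. Vasy, arXiv:2004.10754.
\item H. Andr\'easson, G. Rein and A.D. Rendall, arXiv:gr-qc/0110089.
\item M. Dafermos and A.D. Rendall, arXiv:gr-qc/0701034.
\item B. O'Neill, {\it Semi-Riemannian Geometry} (Academic Press, New York) 1983, ch.~14.
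\item A.H. Taub, {\it Phys. Rev.} {\bf 74} (1948) 328.
\item A. Majda, {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, New York) 1984, ch.~2.
\item L. Fern\'andez-Jambrina and R. Lazkoz, {\it Phys. Rev. D} {\bf 74} (2006) 064030.
\end{enumerate}

\end{document}
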